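\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,left=3.0cm,right=3.0cm,top=3.5cm,bottom=3.0cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Convexity explains why distributed delays stabilize negative feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A negative feedback loop can lose its stability when it acts with a delay. Bernard showed that a linear scalar equation which is asymptotically stable with a single discrete delay remains so when that delay is spread into a distribution with the same mean. His proof, and its later version with Crauste, passes from two delays to finitely many, and then to a limit. We give a short proof that treats all distributions at once. The tangent line of one convex function yields a trigonometric inequality, and integrating this inequality excludes every characteristic root from the closed right half-plane. The argument needs only a finite mean. It also shows that, at the critical mean, the discrete delay is the only distribution that fails to be asymptotically stable.
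\end{abstract}

\section{Introduction}
Many self-regulating systems in biology and physics respond to a weighted average of their past states. Near a steady state, a scalar model of this kind reduces to the linear equation
\begin{equation}\label{eq:x}
\dot x = -ax - b\int_0^\infty x(t-\tau)\,d\eta(\tau).
\end{equation}
The coefficients $a$ and $b$ are real, and $\eta$ is the cumulative distribution function of a probability measure on $[0,\infty)$. Atoms are allowed, also at $0$. The mean delay is
\[
E=\int_0^\infty \tau\,d\eta(\tau).
\]
Until section \ref{s:tail} we assume, as in \cite{bernard2009,bernard2015}, that
\begin{equation}\label{eq:nu}
\int_0^\infty e^{\nu\tau}\,d\eta(\tau)<\infty\quad\text{for some }\nu>0.
\end{equation}
The case of a single delay goes back to Hayes \cite{hayes1950}. We recall the result for comparison; our proof of the main theorem does not use it.

\begin{theorem}[Hayes]\label{th:hayes}
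When $d\eta$ is the Dirac mass at $E$, the zero solution of equation \eqref{eq:x} is asymptotically stable exactly in the following two cases:
\begin{itemize}
\item[(i)] $a\geq|b|$ and $a+b>0$;
\item[(ii)] $b>|a|$ and $E<\arccos(-a/b)/\sqrt{b^2-a^2}$.
\end{itemize}
\end{theorem}

The delay matters only when $b>|a|$. Taking $1/b$ as the unit of time then replaces $(a,b,E)$ by $(a/b,1,bE)$, so it is enough to study
\begin{equation}\label{eq:xx}
\dot x=-ax-\int_0^\infty x(t-\tau)\,d\eta(\tau),\qquad |a|<1.
\end{equation}
For this equation, the condition of Hayes reads
\begin{equation}\label{eq:sc}
E<L,\qquad\text{where}\quad L=\frac{\arccos(-a)}{\sqrt{1-a^2}}.
\end{equation}

Bernard, B\'elair and Mackey \cite{bernard2001} conjectured that inequality \eqref{eq:sc} guarantees stability whatever the distribution. The case $a=0$ is due to Krisztin \cite{krisztin1990}, and distributions symmetric about their mean were treated in \cite{miyazaki1997,bernard2001,atay2008}. The general statement is the main theorem of Bernard \cite[Theorem 3]{bernard2009}, published in expanded form by Bernard and Crauste \cite{bernard2015}. These are the only proofs of it that we know, and they share a plan in four stages. A continuation argument reduces the problem to the imaginary axis. A constrained maximization along level curves settles the case of two delays. A replacement procedure reduces $n$ delays to two. Finally, a limiting argument extends the result to general distributions.

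Here, we replace all four stages by one pointwise inequality and one integration. Integrating a pointwise inequality is a classical way to obtain sharp moment bounds \cite{karlin1966}. A close relative of our argument is the quantum speed limit of Margolus and Levitin \cite{margolus1998}, which rests on a different linear inequality between $s$, $\sin s$ and $\cos s$. The folding of phases into $[0,\pi]$, used in the last step of Lemma \ref{th:lem}, also occurs in \cite{bernard2015}. What we add is the convex function \eqref{eq:G}, and the observation that its tangent line controls the whole right half-plane.

In section \ref{s:pre}, we prove the inequality, and in section \ref{s:g}, we deduce the theorem. The last two sections are complements: section \ref{s:b} treats the critical mean $E=L$, and section \ref{s:tail} removes condition \eqref{eq:nu}.

\section{Preliminary results}\label{s:pre}
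Initial conditions for equation \eqref{eq:x} are bounded continuous functions $\phi$ on $(-\infty,0]$, with the supremum norm $\|\phi\|$. The zero solution is asymptotically stable if there is a constant $K$ such that every solution satisfies $|x(t)|\leq K\|\phi\|$ for $t\geq0$ and tends to $0$ as $t\to\infty$. Substituting $x(t)=e^{\lambda t}$ gives the characteristic equation
\begin{equation}\label{eq:ce}
D(\lambda):=\lambda+a+b\int_0^\infty e^{-\lambda\tau}\,d\eta(\tau)=0.
\end{equation}
We start from the same standard criterion as \cite{bernard2009,bernard2015}; see St\'ep\'an \cite{stepan1989}, or section \ref{s:tail} for a proof.

\begin{prop}\label{pr:roots}
The zero solution of equation \eqref{eq:x} is asymptotically stable if and only if equation \eqref{eq:ce} has no root with $\operatorname{Re}\lambda\geq0$.
\end{prop}

For a root $\lambda=i\omega$, the characteristic equation fixes the averages of $\cos(\omega\tau)$ and $\sin(\omega\tau)$, and we want a lower bound for the average of $\omega\tau$. The following lemma links these three quantities.

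\begin{lem}\label{th:lem}
Let $|a|<1$, let $L$ be as in \eqref{eq:sc}, and put $k=(1+aL)/\sqrt{1-a^2}$. Then $k>0$, and
\begin{equation}\label{eq:key}
s-L\sin s+k(\cos s+a)\geq0\qquad\text{for all } s\geq0,
\end{equation}
with equality only at $s=\arccos(-a)$.
\end{lem}

\begin{proof}
With $\theta=\arccos(-a)\in(0,\pi)$, we have $L=\theta/\sin\theta>1$. The function
\begin{equation}\label{eq:G}
G(u)=\arccos u-L\sqrt{1-u^2}
\end{equation}
is continuous on $[-1,1]$, and it is strictly convex because, for $|u|<1$,
\[
G'(u)=\frac{Lu-1}{\sqrt{1-u^2}},\qquad G''(u)=\frac{L-u}{(1-u^2)^{3/2}}>0.
\]
Since $G(-a)=0$ and $G'(-a)=-k$, comparison with the tangent at $-a$ gives
\[
G(u)\geq-k(u+a)\qquad\text{on }[-1,1],
\]
strictly if $u\neq-a$. At $u=1$ this reads $0>-k(1+a)$, so $k>0$. For $s\geq0$ and $u=\cos s$, we have $s\geq\arccos u$ and $\sin s\leq\sqrt{1-u^2}$. Hence
\[
s-L\sin s\geq G(\cos s)\geq-k(\cos s+a).
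\]
Equality requires both $s=\arccos u$ and $u=-a$.
\end{proof}

\section{Stability of an arbitrary distribution of delays}\label{s:g}
We can now prove the main theorem of \cite{bernard2009}.

\begin{theorem}[Bernard]\label{th:main}
Let $|a|<1$. For every delay distribution $\eta$ with mean $E<\arccos(-a)/\sqrt{1-a^2}$, the zero solution of equation \eqref{eq:xx} is asymptotically stable.
\end{theorem}

\begin{proof}
Suppose that equation \eqref{eq:ce}, with $b=1$, has a root $\lambda=\mu+i\omega$ with $\mu\geq0$. By Proposition \ref{pr:roots}, it suffices to show that $E\geq L$. Conjugating if necessary, we take $\omega\geq0$. The real and imaginary parts of \eqref{eq:ce} are
\[
\int_0^\infty e^{-\mu\tau}\cos(\omega\tau)\,d\eta(\tau)=-a-\mu,\qquad
\int_0^\infty e^{-\mu\tau}\sin(\omega\tau)\,d\eta(\tau)=\omega.
\]
Put $s=\omega\tau$ in inequality \eqref{eq:key} and integrate against $e^{-\mu\tau}d\eta(\tau)$:
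\begin{equation}\label{eq:chain}
\begin{aligned}
0&\leq\int_0^\infty\bigl[\omega\tau-L\sin(\omega\tau)+k(\cos(\omega\tau)+a)\bigr]e^{-\mu\tau}\,d\eta(\tau)\\
&=\omega\int_0^\infty\tau e^{-\mu\tau}\,d\eta(\tau)-L\omega-k\mu-ka\int_0^\infty(1-e^{-\mu\tau})\,d\eta(\tau)\\
&\leq\omega E-L\omega-k\mu+\frac{k\mu E}{L}
\;=\;(E-L)\Bigl(\omega+\frac{k\mu}{L}\Bigr).
\end{aligned}
\end{equation}
The last inequality uses $0\leq1-e^{-\mu\tau}\leq\mu\tau$, together with $-a<1/L$, which is a restatement of $k>0$. Since $D(0)=a+1\neq0$, we have $\lambda\neq0$, so $\omega+k\mu/L>0$. Therefore $E\geq L$.
\end{proof}

For a pure imaginary root $i\omega$, $\omega>0$, the whole argument amounts to Jensen's inequality:
\[
\omega(E-L)=\int_0^\infty\bigl[\omega\tau-L\sin(\omega\tau)\bigr]\,d\eta(\tau)
\geq\int_0^\infty G\bigl(\cos(\omega\tau)\bigr)\,d\eta(\tau)\geq G(-a)=0.
\]

Returning to the original coefficients, we recover the distribution-independent stability chart of \cite{bernard2009}.

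\begin{cor}\label{th:stab}
In cases (i) and (ii) of Theorem \ref{th:hayes}, the zero solution of equation \eqref{eq:x} is asymptotically stable for every distribution with mean $E$. If $a+b\leq0$, it is asymptotically stable for no distribution.
\end{cor}

\begin{proof}
Case (ii) is Theorem \ref{th:main} after the change of time unit. In case (i), a root with $\operatorname{Re}\lambda\geq0$ would satisfy $|\lambda+a|\leq|b|\leq a$. This forces $\lambda=0$, whereas $D(0)=a+b>0$. If $a+b\leq0$, then $D(0)\leq0$ and $D(\lambda)\to+\infty$ along the positive real axis, so there is a real root $\lambda\geq0$.
\end{proof}

\section{Boundary of stability}\label{s:b}
The bound $L$ cannot be improved, and the equality case of Lemma \ref{th:lem} identifies the one distribution responsible for this.

\begin{cor}\label{th:crit}
Let $|a|<1$ and $E=L$. The zero solution of equation \eqref{eq:xx} is asymptotically stable if and only if $d\eta$ is not the Dirac mass at $L$.
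\end{cor}

\begin{proof}
Let $\theta=\arccos(-a)$. For the Dirac mass at $L$, we have $D(i\sin\theta)=i\sin\theta+a+e^{-i\theta}=0$. Conversely, suppose that there is a root $\mu+i\omega$ with $\mu,\omega\geq0$. Both ends of \eqref{eq:chain} are zero, so the nonnegative integrand in its first line vanishes $d\eta$-almost everywhere. By Lemma \ref{th:lem}, $\omega\tau=\theta$ almost everywhere. As $\theta>0$, this means that $d\eta$ is a Dirac mass, necessarily located at its mean $L$.
\end{proof}

\section{Stability of a distribution with a heavy tail}\label{s:tail}
Condition \eqref{eq:nu} has entered only through Proposition \ref{pr:roots}. It is known from the theory of Volterra equations that this criterion does not require an exponential moment \cite[Chapter 3]{gripenberg1990}. To keep the paper self-contained, we include a standard Laplace transform argument. It uses the Paley--Wiener theorem \cite[Theorem 19.2]{rudin1987}: a holomorphic function on $\operatorname{Re}\lambda>0$ whose $L^2$ norms on vertical lines are at most $M$ is the Laplace transform of a function whose norm in $L^2(0,\infty)$ is at most $M/\sqrt{2\pi}$.

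\begin{proof}[Proof of Proposition \ref{pr:roots}, assuming only $E<\infty$]
A root with $\operatorname{Re}\lambda\geq0$ gives the solution $\operatorname{Re}e^{\lambda t}$, which is bounded for $t\leq0$ and does not tend to zero as $t\to\infty$.

Suppose that there is no such root. On the closed right half-plane, $D$ is continuous and $|D(\lambda)-\lambda|\leq|a|+|b|$, so $|D(\lambda)|\geq c|1+\lambda|$ there for some $c>0$. For $t\geq0$, write equation \eqref{eq:x} as
\begin{equation}\label{eq:volt}
\dot x=-ax-b\int_{[0,t]}x(t-\tau)\,d\eta(\tau)+h(t),\qquad
h(t)=-b\int_{(t,\infty)}\phi(t-\tau)\,d\eta(\tau).
\end{equation}
The tail $\int_{(t,\infty)}d\eta$ is at most $1$, and its integral over $t\geq0$ is $E$. Thus the norms of $h$ in $L^1(0,\infty)$ and $L^2(0,\infty)$ are $O(\|\phi\|)$. By Gronwall's inequality, $x$ grows at most exponentially, and for large $\operatorname{Re}\lambda$ its Laplace transform is
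\[
\hat x(\lambda)=\frac{\phi(0)+\hat h(\lambda)}{D(\lambda)}.
\]
The right-hand side is holomorphic and $O(\|\phi\|/|1+\lambda|)$ throughout $\operatorname{Re}\lambda>0$. The Paley--Wiener theorem and the uniqueness of Laplace transforms give $\|x\|_{L^2(0,\infty)}=O(\|\phi\|)$, and equation \eqref{eq:volt} then gives the same bound for $\dot x$. Hence
\[
x(t)^2=\phi(0)^2+2\int_0^t x(s)\dot x(s)\,ds
\]
is $O(\|\phi\|^2)$ uniformly in $t\geq0$, and has a limit as $t\to\infty$. The limit is zero because $x\in L^2(0,\infty)$.
\end{proof}

Theorem \ref{th:main} and Corollaries \ref{th:stab} and \ref{th:crit} therefore hold for every delay distribution with a finite mean.

\end{document}
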